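\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Exact thresholds for restrictions of generic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pielasa, \v{S}afr\'anek and Shatsila proved that a generic tensor in $\CC^{n,n,n}$ restricts to the unit tensor of size $r$ exactly when $3n\ge r^2+2$. For large $r$ we find the exact threshold for every concise tensor $S\in\CC^{r,r,r}$, together with the dimension of the set of tensors restricting to $S$. The answer is a Hall-type formula. It agrees with the parameter count for semistable $S$, but not in general. We deduce that a generic tensor restricts to all of $\CC^{r,r,r}$ exactly when $(3r-2)(n-r)\ge (r+1)(r-1)(r-2)$. We also treat higher orders and unequal dimensions.
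\end{abstract}

\section{Introduction}

The restriction preorder is the basic way of comparing tensors in algebraic complexity theory. Throughout, $K$ is an algebraically closed field and $K^{n_1,\dots,n_k}=K^{n_1}\otimes\dots\otimes K^{n_k}$ with $k\ge3$. A tensor $T$ \emph{restricts} to $S$, written $S\le T$, if $S=(A_1\otimes\dots\otimes A_k)T$ for some linear maps $A_i$. Strassen's subrank of $T$ \cite{Str} is the largest $r$ such that $T$ restricts to the unit tensor $I_r=\sum_{j=1}^re_j^{\otimes k}$.

Derksen, Makam and Zuiddam \cite{DMZ} determined the subrank $Q(n)$ of a generic tensor in $K^{n,n,n}$ up to an additive constant. Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS} then proved that $Q(n)=\lfloor\sqrt{3n-2}\rfloor$. More generally, they showed that for $n_i\ge r$ a generic tensor in $K^{n_1,\dots,n_k}$ restricts to $I_r$ if and only if $\sum n_i\ge r^{k-1}+k-1$, and they computed the dimension of the set of tensors restricting to $I_r$. Border and symmetric versions of the problem are studied in \cite{BCDR,BDNS}.

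In this paper we replace $I_r$ by an arbitrary tensor $S\in K^{r,\dots,r}$ which is \emph{concise}, meaning that its $k$ flattenings have rank $r$. Let $G=GL_r^k$, let $G_S$ be the stabiliser of $S$, and for $n_1,\dots,n_k\ge r$ put
$$\cC_S^{(n_1,\dots,n_k)}=\{T\in K^{n_1,\dots,n_k}\mid S\le T\}.$$
Counting parameters gives
\begin{equation}\label{count}
\codim\cC_S^{(n_1,\dots,n_k)}\ \ge\ \max\Big\{0,\ r^k+\dim G_S-r\sum_{i}n_i\Big\}.
\end{equation}
The results of \cite{PSS} say that this is an equality for $S=I_r$. Their proof uses the coordinates and the cyclic symmetry of $I_r$. For an arbitrary $S\in K^{r,r,r}$, the decompositions of tensor space in \cite{DMZ} show that $n\ge r^2/3+r$ suffices when $3\mid r$. This leaves up to about $r$ candidates for the threshold. Related questions have been studied for isotropic subspaces \cite{Tev,CXY} and for linear sections of hypersurfaces \cite{Sta}.

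We show that \eqref{count} is not always an equality, and we find the formula that replaces it.

\subsection{Results}

Let $\g=\gl_r^{\oplus k}$ be the Lie algebra of $G$. For a triple $F=(F_1,F_2,F_3)$ of subspaces of $K^r$ put
$$\gen F=F_1\otimes K^r\otimes K^r+K^r\otimes F_2\otimes K^r+K^r\otimes K^r\otimes F_3,$$
and define
$$\mu_S(n_1,n_2,n_3)=\max_F\Big\{\dim\frac{K^{r,r,r}}{\g S+\gen F}-\sum_{i=1}^3(n_i-r)(r-\dim F_i)\Big\}.$$
In characteristic $0$ the right-hand side of \eqref{count} is the maximum over just the two trivial triples. The following theorem is proved in Section \ref{sec-main}.

\begin{theorem}\label{main}
There is an absolute constant $r_0$ with the following property. If $K$ has characteristic $0$, then for all $n\ge r\ge r_0$ and every concise $S\in K^{r,r,r}$,
$$\codim\cC_S^{(n,n,n)}=\mu_S(n,n,n).$$
In particular, a generic tensor in $K^{n,n,n}$ restricts to $S$ if and only if $\mu_S(n,n,n)=0$.
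\end{theorem}

This resembles Crawley-Boevey's formula for homomorphisms from a fixed to a general quiver representation \cite{CB}. That formula is asymptotic in multiples of the dimension vector, whereas Theorem \ref{main} is exact.

For many tensors only the trivial triples matter. Recall that $S$ is \emph{semistable} if $0\notin\overline{SL_r^k\cdot S}$. We measure how balanced a shape is by
$$b=\min_i\sum_{j\ne i}(n_j-r).$$

\begin{theorem}\label{expected}
Equality holds in \eqref{count} in each of the following cases:
\begin{enumerate}
\item[(a)] $k=3$, $r\ge36$, $b\ge14r$, and $S\in\CC^{r,r,r}$ is semistable;
\item[(b)] $k\ge4$, $r^{k-3}\ge2k$, $b\ge kr^2$, and $S\in K^{r,\dots,r}$ is any concise tensor.
\end{enumerate}
For $k$, $r$, $S$ as in (a) or (b), a generic tensor in $K^{n,\dots,n}$ restricts to $S$ if and only if $knr\ge r^k+\dim G_S$.
\end{theorem}

For $S=I_r$ this recovers the results of \cite{PSS} in the stated ranges. As another example, the $m\times m$ matrix multiplication tensor is semistable and has $\dim G_S=3m^2-1$ \cite{dG}. So for $m\ge6$ it is a restriction of a generic tensor in $\CC^{n,n,n}$ if and only if $3n\ge m^4+3$.

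Next, we determine when one generic tensor restricts to all tensors of a given size at once.

\begin{theorem}\label{universal}
Let $r$ be sufficiently large and $K$ of any characteristic. A generic $T\in K^{n,n,n}$ satisfies $S\le T$ for all $S\in K^{r,r,r}$ if and only if
$$n\ \ge\ r+\frac{(r+1)(r-1)(r-2)}{3r-2}.$$
\end{theorem}

This threshold is $r^2/3+5r/9+O(1)$, and it is attained by the null algebra tensor. That tensor has $\dim G_S=r^2+1$ \cite{CGLV}, the largest value among concise complex tensors \cite{HZ}. Thus \eqref{count} would predict only $r^2/3+r/3+O(1)$.

\begin{corollary}\label{sixth}
For all large $n$, a generic tensor in $K^{n,n,n}$ restricts to every tensor in $K^{r,r,r}$ with $r=Q(n)-1$. The set of $n$ for which this holds with $r=Q(n)$ has density $1/6$.
\end{corollary}

Finally, one may ask whether Theorem \ref{main} holds for unequal dimensions. It does not, but for roughly balanced shapes the threshold is off by at most one.

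\begin{theorem}\label{unequal}
Let $K$ have characteristic $0$.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is $\kappa$ such that, if $r\ge\kappa$, $b\ge\varepsilon r^2$ and $S\in K^{r,r,r}$ is concise, then
$$0\le\codim\cC_S^{(n_1,n_2,n_3)}-\mu_S(n_1,n_2,n_3)\le\kappa.$$
If moreover $\mu_S(n_1,n_2,n_3)=0$, then a generic tensor in $K^{n_1+1,n_2,n_3}$ restricts to $S$.
\item[(b)] For infinitely many $r$ there are a concise $S$ and a shape with $b\ge r^2/13$ and $\mu_S(n_1,n_2,n_3)=0$ such that a generic tensor in $K^{n_1,n_2,n_3}$ does not restrict to $S$.
\end{enumerate}
\end{theorem}

\section{Main result}\label{sec-main}

\subsection{Set-up}

Write $V_i=K^r$, $V=V_1\otimes\dots\otimes V_k$, $V_{\hat\imath}=\bigotimes_{j\ne i}V_j$ and $a_i=n_i-r$. We identify $V_i\otimes V_{\hat\imath}$ with $V$. An \emph{$i$-slice} of a tensor is its contraction with a linear form on the $i$-th factor.

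By a \emph{tuple} we mean a tuple $F=(F_1,\dots,F_k)$ of subspaces $F_i\subseteq V_i$. Sums, intersections and inclusions of tuples are componentwise. We put $|F|=\sum\dim F_i$ and $\gen F=\sum F_i\otimes V_{\hat\imath}$. The image of $S$ in $V/\gen F=\bigotimes V_i/F_i$ is denoted by $S/F$.

\begin{definition}
Fix a subspace $W\subseteq V$. For $X=(x_{ij})\in\mathcal X:=\prod_i V_{\hat\imath}^{\,a_i}$ define
$$M_X:\bigoplus_iV_i^{a_i}\to V/W,\qquad (u_{ij})\mapsto\sum_{i,j}u_{ij}\otimes x_{ij}.$$
Let $\delta$ be the dimension of the cokernel of $M_X$ for generic $X$. Put
$$f(F)=\dim V/(W+\gen F)-\sum_ia_i(r-\dim F_i),\qquad \mu=\max_Ff(F).$$
\end{definition}

For $W=\g I_r$ the map $M_X$ is the matrix $M$ of \cite{PSS}. Reducing $M_X$ modulo $\gen F$ shows that $\delta\ge f(F)$. Hence
\begin{equation}\label{easy}
\delta\ge\mu\ge\max\{0,f(0)\}.
\end{equation}
Since $\gen{F+F'}=\gen F+\gen{F'}$ and $\gen{F\cap F'}\subseteq\gen F\cap\gen{F'}$, we also have
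\begin{equation}\label{super}
f(F+F')+f(F\cap F')\ge f(F)+f(F').
\end{equation}

The passage to linear algebra is the tangent space argument of \cite{DMZ}.

\begin{lemma}\label{transfer}
Let $S\in V$ be concise and let $W$ be the tangent space to the orbit $GS$ at $S$. Then
$$\max\{0,f(0)\}\le\codim\cC_S^{(n_1,\dots,n_k)}\le\delta,$$
and the first inequality is \eqref{count}. In characteristic $0$ we have $W=\g S$ and the codimension equals $\delta$.
\end{lemma}

\begin{proof}
Let $\pi:K^{n_1,\dots,n_k}\to V$ be the projection onto the corner $[r]^k$. Maps that restrict a tensor to the concise tensor $S$ are surjective. Hence $\cC_S^{(n_1,\dots,n_k)}$ is the image of the action map
$$\psi:\prod_iGL_{n_i}\times\pi^{-1}(GS)\to K^{n_1,\dots,n_k}.$$
The set $\pi^{-1}(GS)$ has codimension $\dim V/W=r^k-kr^2+\dim G_S$. It is stable under a parabolic subgroup of codimension $r\sum a_i$. This gives the first inequality.

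Let $\pi(T)=S$, and let $x_{ij}$ be the $(r+j)$-th coordinate $i$-slice of $T$, truncated to indices at most $r$. These are disjoint sets of entries of $T$, so $X$ is arbitrary. The image of $d\psi$ at $(1,T)$ is $\pi^{-1}(W+\sum V_i\otimes x_{ij})$. By equivariance the generic corank of $d\psi$ is therefore $\delta$. The generic rank of a differential is at most the dimension of the image, with equality in characteristic $0$.
\end{proof}

\subsection{Families of obstructions}

For $\phi\in V^*$ define a tuple $F(\phi)$ by $F(\phi)_i=\{v\in V_i\mid\phi(v\otimes V_{\hat\imath})=0\}$. The codimension of $F(\phi)_i$ is the rank of the $i$-th flattening of $\phi$.

Suppose $\delta>0$. Consider the pairs $(X,\phi)$ such that $M_X$ has maximal rank and $\phi\in(V/W)^*$ vanishes on its image. They form a vector bundle of rank $\delta$ over an open subset of $\mathcal X$. Let $Z$ be its dense open subset on which all flattening ranks of $\phi$ are maximal. Let $\cF$ be the closure of $\{F(\phi)\mid(X,\phi)\in Z\}$ in the appropriate product of Grassmannians. It is irreducible, and its members consist of proper subspaces.

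The next lemma is an incidence count in the spirit of \cite{Sch,Tev}.

\begin{lemma}\label{incidence}
If $\delta>0$, then $\delta\le f(F)+\dim\cF$ for every $F\in\cF$.
\end{lemma}

\begin{proof}
A non-empty fibre of $Z\to\cF$ has dimension at least $\dim\mathcal X+\delta-\dim\cF$. In the fibre over $F$, the form $\phi$ vanishes on $W+\gen F$. Given $\phi$, each $x_{ij}$ satisfies $r-\dim F_i$ independent linear conditions. So the fibre has dimension at most $\dim\mathcal X+f(F)$. This proves the claim on the image of $Z$, and $f$ is upper semicontinuous.
\end{proof}

When estimating $f$ at a single tuple $F$ of proper subspaces, we number the factors so that the dimensions $c_i=\dim F_i$ satisfy $c_1\ge\dots\ge c_k$. We put
$$h_i=r-c_i\ge1,\qquad\Delta=c_1-c_2,\qquad w(F)=\dim(W\cap\gen F).$$
Note that $\dim\cF\le\sum h_ic_i$ for $F\in\cF$. For $k=3$ we have $h_1c_1=h_1c_2+h_1\Delta$, $h_2c_2=h_1c_2+c_2\Delta$ and $h_3c_3\le h_2c_2+c_2^2/4$. Therefore
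\begin{equation}\label{grass}
\sum_{i=1}^3h_ic_i\le(3+r/4)h_1c_2+2r\Delta.
\end{equation}

\begin{lemma}\label{convex}
We have $f(F)\le\max\{0,f(0)\}+\frac{h_1}{r}w(F)-r^{k-2}h_1c_2-b\Delta$.
\end{lemma}

\begin{proof}
Let $t=h_1/r$. Since $f(F)=\prod h_i-\dim W+w(F)-\sum a_ih_i$, we get
$$f(F)-tf(0)=w(F)-(1-t)\dim W-h_1(r^{k-1}-h_2\cdots h_k)-\sum_{i\ge2}a_i(c_1-c_i).$$
Now use $w(F)\le\dim W$, $h_2\cdots h_k\le(r-c_2)r^{k-2}$ and $c_1-c_i\ge\Delta$ for $i\ge2$.
\end{proof}

For the rest of this section $k=3$, $\dim W\le3r^2$, and for a fixed $\varepsilon>0$ we assume
\begin{equation}\label{hyp}
b\ge\varepsilon r^2\qquad\text{or}\qquad a_1,a_2,a_3\le r^2/10.
\end{equation}
Implied constants depend only on $\varepsilon$, and $r$ is large in terms of $\varepsilon$. If $a_1=a_2=a_3$, then \eqref{hyp} always holds with $\varepsilon=1/5$, so all constants are absolute.

\begin{lemma}\label{bounded}
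Every tuple $F$ of proper subspaces with $f(F)+\sum h_ic_i+h_1r\ge\mu$ has $|F|\le\kappa_0$, where $\kappa_0=O(1)$. In particular, if $\mu>0$, then every maximiser of $f$ has $|F|\le\kappa_0$.
\end{lemma}

\begin{proof}
If $b\ge\varepsilon r^2$, then Lemma \ref{convex}, \eqref{easy} and \eqref{grass} give
$$(3r/4-3)h_1c_2+(\varepsilon r^2-2r)\Delta\le4h_1r.$$
So $c_2$ and $\Delta$ are bounded. If all $a_i\le r^2/10$, then $\dim\gen F\ge c_1r^2$ gives $f(F)\le f(0)+3r^2-0.7c_1r^2$. Hence $(0.7r^2-3r)c_1\le4r^2$, and $c_1$ is bounded. For the last claim, note that $f(F)\le0$ if $F_i=V_i$ for some $i$.
\end{proof}

Call $F$ \emph{almost optimal} if $|F|=O(1)$ and $f(F)\ge\mu-O(r)$. By \eqref{super}, this property is preserved by a bounded number of sums and intersections.

\begin{lemma}\label{family}
Suppose $\delta>\mu$. Let $F^+$ be the sum and $F^-$ the intersection of all members of $\cF$. Then $F^+$, $F^-$ and all members of $\cF$ are almost optimal, and $1\le\dim\cF=O(1)$.
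\end{lemma}

\begin{proof}
We may take $\kappa_0$ to be an integer. By Lemmas \ref{incidence} and \ref{bounded}, $\dim\cF\ge1$, and each $F\in\cF$ has $|F|\le\kappa_0$ and $f(F)\ge\mu-\kappa_0r$. A sum of $\kappa_0+1$ members is therefore almost optimal. For large $r$ it satisfies the hypothesis of Lemma \ref{bounded}, so its total dimension is again at most $\kappa_0$. It follows that $|F^+|\le\kappa_0$, and hence $\dim\cF\le\kappa_0^2$. Both $F^+$ and $F^-$ are then obtained from at most $\kappa_0+1$ members.
\end{proof}

So far $W$ has been an arbitrary subspace. To remove the remaining error $\dim\cF$ we will use that $W=\g S$. For a tensor $R$ of any shape, let $d(R)$ be the dimension of its image under the general linear Lie algebras of its three factors. If these factors have dimension $r-O(1)$, and two flattenings of $R$ have ranks $s$ and $s'$, then
\begin{equation}\label{orbit}
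d(R)\ge r^2-(r-s)(r-s')-O(r).
\end{equation}
Indeed, the two corresponding Lie algebras contribute spaces of dimensions $rs-O(r)$ and $rs'-O(r)$. A tensor in their intersection is supported on the support of $R$ in both factors. So the intersection has dimension at most $\min\{s^2,s'^2\}\le ss'$.

A pair of endomorphisms $(B,C)$ acts on a matrix $N$ by $(B\otimes1+1\otimes C)N$, and on a list of matrices componentwise.

\begin{lemma}\label{pencil}
Let $U_2,U_3$ be spaces of dimension $r-O(1)$. Let $\Sigma_i\subseteq U_i$ be subspaces of dimensions $s_i$ with $s_2+s_3\le0.4r$. Let $\h\subseteq\gl(U_2)\oplus\gl(U_3)$ be a subspace containing all $(B,C)$ with $B\Sigma_2=0$ and $C\Sigma_3=0$. Let $\frac23-O(\frac1r)\le\theta\le\frac34+O(\frac1r)$. For large $r$ there are no $N_1,N_2\in U_2\otimes U_3$ such that $\h N_1$, $\h N_2$ and $\h(N_1+N_2)$ have dimension $\theta r^2+O(r)$, while $\h(N_1,N_2)$ has dimension $2\theta r^2+O(r)$.
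\end{lemma}

\begin{proof}
Suppose such matrices exist. By symmetry we may assume $s_3\le0.2r$. Put $Y_j=\h N_j$. The space $\h(N_1,N_2)$ has codimension $O(r)$ in $Y_1\oplus Y_2$. Adding the two components shows that $\h(N_1+N_2)$ has codimension $O(r)$ in $Y_1+Y_2$. Thus $\dim(Y_1+Y_2)/Y_2=O(r)$.

Let $m_j$ be the rank of $N_j$, and let $L_j\subseteq U_2$ and $J_j\subseteq U_3$ be its column and row spaces. The hypothesis on $\h$ gives
$$L_j'\otimes U_3+U_2\otimes J_j'\ \subseteq\ Y_j\ \subseteq\ L_j\otimes U_3+U_2\otimes J_j,$$
where $L_j'\subseteq L_j$ has codimension at most $s_3$ and $J_j'\subseteq J_j$ has codimension at most $s_2$. Comparing codimensions,
$$(r-m_j)^2-O(r)\le(1-\theta)r^2\le(r-m_j+s_2)(r-m_j+s_3)+O(r).$$
The first inequality gives $m_j\ge0.42r$. The second, with the AM--GM inequality, gives $r-m_j\ge0.3r-O(1)$.

The image of $Y_2$ in $U_2/L_2\otimes U_3/J_2$ is zero, so the image of $Y_1$ has dimension $O(r)$. It contains $(L_1'+L_2)/L_2\otimes U_3/J_2$. Hence $\dim(L_1'+L_2)/L_2=O(1)$, and
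$$\dim(L_1+L_2)\le m_2+s_3+O(1),\qquad\dim(L_1\cap L_2)\ge m_1-s_3-O(1).$$

The matrix $(B,C)N_j$ determines the map $L_j\to U_2/L_j$ induced by $B$. So there is a well-defined linear map
$$Y_1\oplus Y_2\to\Hom\big(L_1\cap L_2,\ U_2/(L_1+L_2)\big),\qquad\big((B,C)N_1,(B',C')N_2\big)\mapsto B-B'.$$
It vanishes on $\h(N_1,N_2)$, so its rank is $O(r)$. On the other hand, its image contains every map vanishing on $L_1\cap L_2\cap\Sigma_2$. Its rank is therefore at least $(0.02r-O(1))(0.1r-O(1))$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{rank}
Let $r$ be large and $K$ of any characteristic. Let $S\in K^{r,r,r}$ be any tensor, $W=\g S$ and $a_1=a_2=a_3=a$. Then $\delta=\mu$.
\end{theorem}

\begin{proof}
Suppose $\delta>\mu$ and apply Lemma \ref{family}. For $F\in\cF$ we have $-O(r)\le f(F)\le r^3-a(3r-O(1))$. Thus $\theta:=1-a/r^2$ satisfies $\theta\ge\frac23-O(\frac1r)$.

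If $|F|=O(1)$, then the subalgebra of $\g$ preserving $F$ has codimension $O(r)$. So the image of $W$ in $V/\gen F$ has dimension $d(S/F)+O(r)$, and
\begin{equation}\label{approx}
f(F)=r^3-3ar-\theta r^2|F|-d(S/F)+O(r).
\end{equation}
Put $R=S/F^+$. Every almost optimal $F$ then satisfies
\begin{equation}\label{slope}
d(S/F)=d(R)+\theta r^2(|F^+|-|F|)+O(r).
\end{equation}

Let $u_i=\dim F_i^+/F_i^-$. Taking $F=F^-$ and using $d(S/F^-)\le3r^2$ gives $u_1+u_2+u_3\le4$. If the $i$-th component is constant on $\cF$, then $u_i=0$. Otherwise $u_i\ge2$. Up to order, $(u_1,u_2,u_3)$ is therefore one of
$$(2,0,0),\qquad(2,2,0),\qquad(3,0,0),\qquad(4,0,0).$$

\emph{Case 1: all $u_i\le2$ and $\dim\cF=1$.} By Lemma \ref{incidence} every member of $\cF$ maximises $f$. By \eqref{super} so does $F^-$. Fix $F\in\cF$. For the one or two indices $i$ with $u_i=2$, write $F_i=F_i^-\oplus Kv_i$, and let $P_i$ be the image of $v_i\otimes V_{\hat\imath}$ in $V/(W+\gen{F^-})$.

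Adding $v_i$ to $F^-_i$ does not increase $f$, so $\dim P_i\ge a$. Since $f(F)=f(F^-)$, the dimension of $\sum P_i$ is $a$ times the number of summands. Hence $a$ generic vectors from each $P_i$ together span $\sum P_i$. Indeed, if there are two summands, then the vectors from $P_1$ are independent and span $(P_1+P_2)/P_2$, and the vectors from $P_2$ supply the remaining $a$ dimensions.

Now let $(X,\phi)\in Z$ be generic. The form $\phi$ vanishes on $W+\gen{F^-}$ and on all $v_i\otimes x_{ij}$, hence on $\gen F$. Thus $F(\phi)=F$, which contradicts $\dim\cF=1$.

\emph{Case 2: either $u_1\ge3$, or $u_1=u_2=2$ and $\cF=\mathbb P^1\times\mathbb P^1$.} Put $U_i=V_i/F_i^+$. Let $\h\subseteq\gl(U_2)\oplus\gl(U_3)$ consist of the pairs $(B,C)$ such that $(A,B,C)R=0$ for some $A\in\gl(U_1)$. Fix a complement of $F_1^+$ in $V_1$ and extend linear forms on $F_1^+$ by zero on it. For such a form $\xi$, let $N_\xi\in U_2\otimes U_3$ be the corresponding $1$-slice of $S/(0,F_2^+,F_3^+)$.

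Let $E\subseteq F_1^+$ be cut out by independent forms $\xi_1,\dots,\xi_t$, and put $F_E=(E,F_2^+,F_3^+)$. Then $S/F_E$ is $R$ with the extra slices $N_{\xi_1},\dots,N_{\xi_t}$. As $\gl(U_1)$ has codimension $O(r)$ in $\gl(V_1/E)$, we get
$$d(S/F_E)=d(R)+\dim\h(N_{\xi_1},\dots,N_{\xi_t})+O(r).$$
If $F_E$ is almost optimal, comparison with \eqref{slope} gives
\begin{equation}\label{hdim}
\dim\h(N_{\xi_1},\dots,N_{\xi_t})=t\theta r^2+O(r).
\end{equation}

We claim that there are three distinct hyperplanes $E$ in $F_1^+$, containing a common subspace of codimension $2$, for which $F_E$ is almost optimal. We check the hypotheses of Lemma \ref{pencil} at the same time.

Suppose $u_1\ge3$. Then \eqref{hdim} for $E=F_1^-$ gives $u_1\theta r^2-O(r)\le\dim\h\le2r^2$. So $u_1=3$, $\theta=\frac23+O(\frac1r)$, and $\h$ has codimension $O(r)$. We may replace $\h$ by $\gl(U_2)\oplus\gl(U_3)$ without affecting \eqref{hdim}, and take $\Sigma_2=\Sigma_3=0$. In the projective plane $\mathbb P(F_1^+/F_1^-)$, the family $\cF$ is an irreducible family of points not on one line, or of lines not through one point. It therefore has four members in general position. If these are points, join the first to each of the others. If they are lines $\ell_1,\dots,\ell_4$, take $\ell_1$, $\ell_2$ and the line joining $\ell_1\cap\ell_2$ to $\ell_3\cap\ell_4$. This gives the three hyperplanes.

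Suppose $\cF=\mathbb P^1\times\mathbb P^1$. For every hyperplane $E\supseteq F_1^-$ the tuple $F_E$ is a sum of two members of $\cF$, which proves the claim. By \eqref{slope} for $F^-$ we have $d(R)\le(3-4\theta)r^2+O(r)$. Hence $\theta\le\frac34+O(\frac1r)$ and $d(R)\le r^2/3+O(r)$. Let $\Sigma_i\subseteq U_i$ be the supports of $R$, of dimensions $s_i$. By \eqref{orbit}, $(r-s_2)(r-s_3)\ge\frac23r^2-O(r)$. So $s_2+s_3\le0.4r$ by the AM--GM inequality. Any $(B,C)$ killing the supports kills $R$, and so lies in $\h$.

In both situations the three hyperplanes are the kernels of forms $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$. Their intersection also gives an almost optimal tuple. Now \eqref{hdim} contradicts Lemma \ref{pencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{transfer} with Theorem \ref{rank}.
\end{proof}

\section{Semistable and higher-order tensors}

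For a semistable tensor the space $\g S$ has a small intersection with every $\gen F$.

\begin{lemma}\label{semistable}
If $S\in\CC^{r,r,r}$ is semistable, then $\dim\{D\in\g\mid DS\in\gen F\}\le6r(|F|+1)$ for every $F$.
\end{lemma}

\begin{proof}
The tensors violating the bound form a closed $G$-stable set, because Grassmannians are projective. So we may replace $S$ by a multiple of a vector of minimal norm in $\overline{SL_r^3\cdot S}$. By \cite{KN} we may thus assume that the $r$ coordinate slices of $S$ in each direction are orthonormal. All norms below are Frobenius norms.

Let $\Psi:\g\to V$ be the map $D\mapsto DS$, and let $\Psi_1,\Psi_2,\Psi_3$ be its restrictions to the three copies of $\gl_r$. Each $\Psi_i$ is an isometry. For matrix units we have
$$\langle\Psi_1E_{pq},\Psi_2E_{st}\rangle=\sum_l\overline{S_{qsl}}\,S_{ptl}.$$
These numbers are the entries of the orthogonal projection onto the $r$-dimensional space of $3$-slices. Hence $\|\Psi_1^*\Psi_2\|^2=r$, and by symmetry $\|1-\Psi^*\Psi\|^2=6r$.

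Let $\Pi_j$ and $\Pi$ be the orthogonal projections onto $F_j\otimes V_{\hat\jmath}$ and $\gen F$. Summing over matrix units gives $\|\Pi_j\Psi_i\|^2=r\dim F_j$ for all $i,j$. The $\Pi_j$ commute, so $\Pi\le\sum\Pi_j$ and $\|\Pi\Psi\|^2\le3r|F|$.

For $D$ in an orthonormal basis of $\Psi^{-1}\gen F$ put $\lambda_D=\|\Psi D\|^2=\|\Pi\Psi D\|^2$. Then $\sum\lambda_D\le3r|F|$ and $\sum(1-\lambda_D)^2\le6r$. It remains to sum the inequalities $1\le2\lambda_D+(1-\lambda_D)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expected}]
Semistable tensors are concise. Take $W$ as in Lemma \ref{transfer}. It suffices to rule out $\delta>\max\{0,f(0)\}$. If this held, then Lemma \ref{incidence} would show that the members $F$ of $\cF$ are non-zero, so $c_1\ge1$. Together with Lemma \ref{convex} it would give
\begin{equation}\label{key}
r^{k-2}h_1c_2+b\Delta<\frac{h_1}rw(F)+\sum_ih_ic_i.
\end{equation}

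(a) We have $|F|+1\le2c_1+2c_2=4c_2+2\Delta$. By Lemma \ref{semistable} and \eqref{grass}, the right-hand side of \eqref{key} is at most $(27+r/4)h_1c_2+14r\Delta$. This contradicts $r\ge36$ and $b\ge14r$.

(b) Since $w(F)\le kr^2$, the right-hand side of \eqref{key} is at most $h_1(kr+c_1)+(k-1)rc_2$. If $c_2\ge1$, this is at most $2krh_1c_2\le r^{k-2}h_1c_2$. If $c_2=0$, it equals $(r-c_1)(kr+c_1)\le kr^2\le b\Delta$. Both contradict \eqref{key}.

Finally, for equal dimensions the condition $knr\ge r^k+\dim G_S$ is necessary by \eqref{count}. It implies $n\ge12r$ in (a) and $n\ge2r^2$ in (b). So the hypothesis on $b$ holds, and the condition is sufficient.
\end{proof}

\begin{remark}
Unlike for $I_r$, some hypothesis on $b$ is needed in (a). Let $r\ge5$, and let $P$ be the sum of all $e_i\otimes e_j\otimes e_l$ with $i,j,l$ distinct and $i\ne1$. For generic $t$ the tensor $S=I_r+tP$ is semistable. As $t\to0$, any limit $D$ of elements of $\g$ killing $S$ satisfies $DI_r=0$ and $DP\in\g I_r$. Then $D$ is diagonal, $DP=0$, and $D$ is a triple of scalars. So $\dim G_S=2$, and the right-hand side of \eqref{count} vanishes for the shape $((r-1)^2,r,r)$. But $S$ has a $1$-slice of rank one, while a generic $(r-1)^2$-dimensional space of $r\times r$ matrices contains no matrix of rank one.
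\end{remark}

\section{Restricting to all tensors of a given size}

The open set of tensors given by Theorem \ref{main} depends on $S$. To handle all $S$ at once we degenerate them to finitely many tensors. The openness argument in the next lemma is standard; compare \cite{Sta} and \cite[Section 2]{BM}.

\begin{lemma}\label{open}
Let $S_0\in V$ be any tensor such that $\delta=0$ for $W=\g S_0$. Then a generic $T\in K^{n_1,\dots,n_k}$ restricts simultaneously to all $S$ with $S_0\in\overline{GS}$.
\end{lemma}

\begin{proof}
Let $T$ be a generic tensor with corner $S_0$. As in Lemma \ref{transfer}, the translates of such tensors under $\prod GL_{n_i}$ contain a dense open set. The same computation shows that the map $(A_i)\mapsto(A_1\otimes\dots\otimes A_k)T\in V$ has surjective differential at the coordinate projections. So its image contains a neighbourhood of $S_0$ and meets $GS$. The image is $G$-stable, hence contains $S$.
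\end{proof}

\begin{lemma}\label{degenerate}
Let $r$ be large and $S\in K^{r,r,r}$ concise. Then $\overline{GS}$ contains a tensor $S_0$ with entries in $\{0,1\}$ such that $d(S_0)\ge1.34r^2$, and $d(S_0/F)\ge0.69r^2$ whenever $|F|=1$.
\end{lemma}

\begin{proof}
Suppose first that in some direction, say the first, the maximal rank $m$ of a slice is at most $0.55r$. Choose bases so that the first coordinate $1$-slice is $\sum_{j\le m}e_j\otimes e_j$. Differentiating the $(m+1)$-minors at this slice shows that $S_{ijl}=0$ for $j,l>m$, as in \cite{Fla}.

Multiply $e_2,\dots,e_r\in V_1$ by $t$, multiply $e_{m+1},\dots,e_r$ in $V_2$ and in $V_3$ by $t^{-1}$, and let $t\to0$. This erases exactly the entries with $i\ge2$ and $j,l\le m$. The orbit of the limit is determined by the span of its coordinate $2$-slices with $j>m$ and the span of its coordinate $3$-slices with $l>m$. By conciseness, both are $(r-m)$-dimensional spaces of matrices indexed by $\{2,\dots,r\}\times[m]$.

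The pairs of such spaces that give tensors in $\overline{GS}$ form a closed subset of a product of two Grassmannians. It is stable under the torus that scales $e_2,\dots,e_r\in V_1$ and scales $e_1,\dots,e_m$ in $V_2$ and $V_3$ inversely to each other. So it contains a fixed point. The torus has distinct weights on each of the two matrix spaces, so a fixed point is a pair of coordinate subspaces. This gives $S_0$ with entries in $\{0,1\}$.

The second and third flattenings of $S_0$ have rank $r$, and the third already has rank $r$ on the entries with $j\le m$. An element of $\gl(V_3)S_0$ is therefore determined by these entries. For elements of $\gl(V_2)S_0$ these entries range over a space of dimension $mr$. Hence $d(S_0)\ge2r^2-mr\ge1.45r^2$.

Let $|F|=1$. If $F_1=0$, then $S_0/F$ has a flattening of rank $r-1$. Otherwise it has two flattenings of rank at least $r-m$, since all $1$-slices of $S_0\in\overline{GS}$ have rank at most $m$. In both cases \eqref{orbit} gives $d(S_0/F)\ge(1-0.55^2)r^2-O(r)\ge0.69r^2$.

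Now suppose that every direction has a slice of rank greater than $0.55r$. We use a variant of the degeneration to the null algebra in \cite{BL}. Choose bases so that the first coordinate $1$-slice and the first coordinate $2$-slice have such rank. Apply a projection of $V_3$ of rank at least $r-1$ that kills the vector $(S_{11l})_l$. Multiply $e_1\in V_1$ and $e_1\in V_2$ by $t^{-1}$, multiply $V_3$ by $t$, and let $t\to0$.

The limit $S_0$ consists of a matrix $N$ in positions $i=1$, $j\ge2$ and a matrix $N'$ in positions $i\ge2$, $j=1$. Both have rank at least $0.55r-1$. Choose a basis of $V_3$ containing bases of both row spaces, and then suitable bases of $\gen{e_2,\dots,e_r}$ in $V_1$ and $V_2$. All entries become $0$ or $1$.

If $|F|=1$, then $S_0/F$ has a slice of rank at least $0.55r-2$. By \eqref{orbit}, $d(S_0/F)\ge(1-0.45^2)r^2-O(r)$. Likewise, the last two summands of $\g$ move $N$ in a space of dimension at least $(1-0.45^2)r^2-O(r)$. The endomorphisms of $\gen{e_2,\dots,e_r}\subseteq V_1$ kill $N$ and move $N'$ in a space of dimension at least $0.55r^2-O(r)$. Hence $d(S_0)\ge1.3475r^2-O(r)$.
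\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
We may assume $a=n-r\ge0$. The inequality in the theorem is equivalent to
\begin{equation}\label{threshold}
(3r-2)a\ge r(r-1)^2-2(r-1).
\end{equation}

The null algebra tensor $\sum_{j\ge1}e_1\otimes e_j\otimes e_j+\sum_{i\ge2}e_i\otimes e_1\otimes e_i$ is concise and has a zero block of size $(r-1)\times(r-1)\times r$. Any tensor restricting to it has such a block in suitable bases. If this holds for a generic tensor, then counting parameters on Grassmannians gives $2(r-1)(a+1)+ra\ge r(r-1)^2$. This is \eqref{threshold}.

Conversely, it suffices to treat the least $a$ satisfying \eqref{threshold}, which is $r^2/3-4r/9+O(1)$. Every tensor in $K^{r,r,r}$ is a restriction of a concise one: repeatedly replace a zero coordinate slice, in a suitable basis, by a matrix outside the span of the other slices. There are only finitely many tensors $S_0$ as in Lemma \ref{degenerate}. By Lemma \ref{open} and Theorem \ref{rank}, it remains to show that $\mu=0$ for $W=\g S_0$.

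Suppose $\mu>0$ and let $F$ be a maximiser. By Lemma \ref{bounded}, $|F|=O(1)$. Then \eqref{approx} reads
$$f(F)=\Big(\frac43-\frac23|F|\Big)r^2-d(S_0/F)+O(r).$$
By Lemma \ref{degenerate} this is negative unless $|F|=2$. Let $\overline W$ be the image of $W$ in $V/\gen F$, so that $f(F)=\dim V/\gen F-\dim\overline W-(3r-2)a$. Up to order there are two cases.

If $\dim F_1=2$, then $\overline W$ contains $V_1/F_1\otimes N$ for a non-zero $1$-slice $N$. Hence
$$\dim V/\gen F-\dim\overline W\le(r-2)r^2-(r-2)=r(r-1)^2-2(r-1).$$

If $\dim F_1=\dim F_2=1$, then $\overline W$ contains $V_1/F_1\otimes N$ for every $1$-slice $N$ of $S_0/(0,F_2,0)$. It also contains $V_2/F_2\otimes N'$ for every $2$-slice $N'$ of $S_0/(F_1,0,0)$. We claim that $\dim\overline W\ge2(r-1)$. This is clear if there are two independent slices $N$. Otherwise the bound $d\ge0.69r^2$ for these two tensors provides an $N$ of rank at least $2$ and a non-zero $N'$. The spaces $V_1/F_1\otimes N$ and $V_2/F_2\otimes N'$ then meet trivially, as one sees from the rank of the second flattening. So again $\dim V/\gen F-\dim\overline W\le r(r-1)^2-2(r-1)$.

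In both cases \eqref{threshold} gives $f(F)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sixth}]
The integers $n$ with $Q(n)=r$ run from $r^2/3+O(1)$ to $r^2/3+2r/3+O(1)$. The threshold of Theorem \ref{universal} is $r^2/3-r/9+O(1)$ for size $r-1$ and $r^2/3+5r/9+O(1)$ for size $r$. The first lies below this interval. The second cuts off its last sixth.
\end{proof}

\section{Unequal dimensions}

\begin{proof}[Proof of Theorem \ref{unequal}]
Let $W=\g S$. By Lemma \ref{transfer} the codimension in question is $\delta$.

(a) The first claim follows from \eqref{easy} and Lemmas \ref{incidence} and \ref{family}. Now let $\mu=0$, and increase $a_1$ by one. Then $\mu$ remains $0$, and every $F$ with $|F|=O(1)$ has $f(F)\le-r+O(1)$. If $\delta>0$, the same two lemmas give $\delta\le-r+O(1)$, which is absurd.

(b) Let $m$ be large and $r=12m+3$. Let $R$ be the direct sum of
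\begin{itemize}
\item the unit tensor $I_{6m-13}$,
\item $2m$ identity matrices of shape $3\times1\times3$,
\item four identity matrices of shape $1\times2\times2$,
\item two copies of the $2\times2$ matrix multiplication tensor.
\end{itemize}
It is concise of shape $(r-4,r-4m,r)$. By conciseness of the summands, the Lie algebra $\g_R$ of its stabiliser is block diagonal. Hence
$$\dim\g_R=2(6m-13)+10\cdot2m+5\cdot4+11\cdot2=32m+16.$$
On the second factor of each matrix multiplication summand, $\g_R$ acts by left and right multiplications \cite{dG}. Let $p_1,\dots,p_4$ and $p_1',\dots,p_4'$ be bases of these two factors that are orthonormal for the determinant. In each basis the action is by the $7$-dimensional space $\mathfrak c$ of sums of a skew-symmetric and a scalar matrix.

Let $z_0,\dots,z_m$ be distinct basis vectors in the third factor of the unit summand. Enlarge the first factor of $R$ by a space $U$ with basis $v_1,\dots,v_4$. Enlarge the second factor by basis vectors $y_{ij}$ with $i\in[4]$, $j\in[m]$. Define the concise tensor
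$$S=R+\sum_{i=1}^4v_i\otimes\Big((p_i+p_i')\otimes z_0+\sum_{j=1}^my_{ij}\otimes z_j\Big)\in K^{r,r,r}.$$
Put $Y=V_2\otimes V_3$. Let $Y'\subseteq Y$ be spanned by $V_2\otimes\gen{z_1,\dots,z_m}$ and the $1$-slices of $S$. Then $\dim Y'=mr+r-m$, and the vectors $p_i\otimes z_0$ span a $4$-dimensional subspace $P$ of $Y/Y'$.

We first compute $W\cap(U\otimes Y)$. Suppose $(A,B,C)S\in U\otimes Y$. Taking the coefficient of $y_{ij}$ shows that $(Av_i\bmod U)\otimes z_j$ is a $2$-slice of $R$ for every $j\in[m]$. Since $m\ge2$, this forces $AU\subseteq U$. So these triples $(A,B,C)$ form the space
$$\Hom(V_1,U)\oplus\Hom(\gen{y_{ij}},V_2)\oplus\g_R.$$
The first two summands map $S$ onto $U\otimes Y'$. Modulo $Y'$ we have $p_i'\otimes z_0=-p_i\otimes z_0$, and $\g_R$ acts diagonally on the $z_j$. Therefore $W\cap(U\otimes Y)$ is the preimage of $\mathfrak c\subseteq U\otimes P\subseteq U\otimes Y/Y'$. In particular,
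$$\dim G_S=(4r+4mr+32m+16)-(4\dim Y'+7)=3r.$$

Choose $a_1=\dim(Y/Y')-2$, and $a_2,a_3\ge0$ with $a_1+a_2+a_3=r^2-3r+3$. Then $f(0)=0$, so $M_X$ is a square matrix. Also $b\ge r^2/13$, and $r^2-a_i\ge r^2/13$ for all $i$.

For generic $X$ the vectors $x_{1j}$ are independent modulo $Y'$, and the image of their span meets $P$ in a plane. There is a non-zero skew-symmetric matrix with rows in this plane. It lifts to a non-zero element of $W\cap(U\otimes\gen{x_{1j}})$. So $M_X$ is singular and $\delta>0$.

It remains to prove $\mu=0$. We identify a subspace $E\subseteq U$ with the tuple $(E,0,0)$. If $e=\dim E\ge1$, then
$$f(E)=\dim\big(\mathfrak c\cap(E\otimes P)\big)-2e\le\binom e2+1-2e\le0.$$
Next let $F\supsetneq U$ with $|F|=O(1)$, and let $\overline F$ be its image modulo $U$. The image of $W$ in $V/\gen U$ lies, up to $O(r)$ dimensions, in the coordinate subspace $\Lambda$ spanned by basis tensors with two indices in a common summand of $R$. Here the unit tensor counts as $6m-13$ summands, so all summands have bounded size. By torus degeneration, $\dim(\Lambda\cap\gen{\overline F})$ is largest for coordinate tuples, where it is $O(r)$. Hence
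$$f(F)-f(U)\le O(r)-\sum_i(r^2-a_i)\dim\overline F_i<0.$$
By \eqref{super}, every $F$ with $|F|=O(1)$ now satisfies $f(F)\le f(F\cap U)+f(F+U)-f(U)\le0$. Lemma \ref{bounded} gives $\mu=0$.
\end{proof}

\section{Further research directions}

\subsection{Small sizes}
We have not tried to optimise $r_0$, and we do not know whether Theorem \ref{main} holds for every $r$. Theorem \ref{universal} fails for $r=2$, since a generic tensor in $K^{2,2,2}$ is isomorphic to $I_2$ and has no restriction of rank $3$. For $k\ge4$, $r\ge2$ and equal dimensions, Theorem \ref{expected} determines the threshold of every concise tensor for all but nine pairs $(k,r)$.

\subsection{Other shapes}
Our results do not cover arbitrary tensors of order three when $b=o(r^2)$, or targets $S$ with unequal dimensions. It would be interesting to know how large $\delta-\mu$ can be there, and for which shapes it always vanishes.

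\end{document}
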